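\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm N}
\newcommand{\mumax}{\mu_{\max}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Totally real fields with bounded Pythagoras number}
\author{Claude}
\date{Autonomous unpublished manuscript}

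\begin{abstract}
We characterise the families of totally real number fields $K$, of arbitrary degrees, on which the Pythagoras number of the ring of integers is bounded. If $\P(\O_K)\le n$, then $K$ has a subfield $F$ with $[K:F]\le 2n$ whose root discriminant is bounded in terms of $n$ alone. Conversely, $\P(\O_K)$ is bounded in terms of the index and the root discriminant of any subfield. It follows that the quadratic Waring invariant $g_{\O_K}(r)$ is bounded in terms of $r$ and $\P(\O_K)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lagrange's four-square theorem fails in two ways over the ring of integers $\O_K$ of a totally real number field $K$. By Siegel \cite{Si2}, some totally positive integers are not sums of integral squares at all, unless $K$ is $\Q$ or $\Q(\sqrt5)$. Those which are sums of squares may need more than four summands. The second failure is measured by the \emph{Pythagoras number} $\P(R)$ of a ring $R$, the least $n$ such that all sums of squares in $R$ are sums of $n$ squares.

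The number $\P(\O_K)$ is finite for each $K$, but Scharlau \cite{Sch} showed that it is unbounded as $K$ varies. One would like to know which property of the field makes it large or small. We answer this question for all totally real number fields at once.

\subsection{Historical overview}

The general upper bounds come from the quadratic Waring problem. Let $g_R(r)$ be the least number of squares of linear forms which suffices for every sum of squares of linear forms in $r$ variables over $R$. Kala and Yatsyna \cite{KY} proved that $\P(\O_K)\le g_\Z([K:\Q])$, so the Pythagoras number is bounded in terms of the degree. Relative versions of this inequality are given in \cite{KRS,KrY}, and the growth of $g_R(r)$ in $r$ for a fixed ring is estimated in \cite{BCIL,CI}.

Lower bounds have been found by exhibiting elements in explicit fields. Peters \cite{Pe} did this for quadratic fields, and Scharlau's examples are multiquadratic. The starting point of the present work is the paper of Kr\'asensk\'y, Ra\v ska and Sgallov\'a \cite{KRS} on biquadratic fields, continued in \cite{HH,Ti,Do}. It shows that subfields matter: the maximal value $7$ occurs infinitely often, whereas $\sqrt5\in K$ forces $\P(\O_K)\le5$. In large degree, Daans, Gajovi\'c, Man and Yatsyna \cite{DGMY} treat multiquadratic and certain cyclotomic fields. We know of no earlier method giving large lower bounds for arbitrary fields of unbounded degree.

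\subsection{Our results}

Write $\Delta_F$ for the discriminant of a totally real field $F$, and $\rd(F)=\Delta_F^{1/[F:\Q]}$ for its root discriminant. Our main result is that a small Pythagoras number always comes from a subfield.

\begin{theorem}\label{th:main}
For every $n$ there is a constant $C(n)$ with the following property. If $K$ is a totally real number field with $\P(\O_K)\le n$, then $K$ has a subfield $F$ such that
\[
[K:F]\le 2n\qquad\text{and}\qquad \rd(F)\le C(n).
\]
\end{theorem}
\begin{proof}
See Section \ref{se:subfield}.
\end{proof}

The constant does not depend on $[K:\Q]$. Our proof is by contradiction and gives no explicit value for it. The necessary condition in Theorem \ref{th:main} is also sufficient, up to the values of the constants.

\begin{theorem}\label{th:upper}
For all $D$ and $r$ there is a constant $N(D,r)$ with the following property. If $F$ is totally real and $\rd(F)\le D$, then $g_{\O_F}(r)\le N(D,r)$, and $\P(\O_K)\le N(D,r)$ for every extension $K/F$ of degree at most $r$.
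\end{theorem}
\begin{proof}
Apply Theorem \ref{th:tensor} to $V=F^r$ and to $V=K$. In the second case, follow it by the multiplication map $K\otimes_FK\to K$.
\end{proof}

Together these two theorems give the characterisation.

\begin{theorem}\label{th:iff}
On any set of totally real number fields $K$, the number $\P(\O_K)$ is bounded if and only if
\[
\min_{F\subset K}\ \max\bigl\{[K:F],\ \rd(F)\bigr\}
\]
is bounded.
\end{theorem}

There are infinite class field towers of totally real fields \cite{Mar}. So the degree of $F$ cannot be bounded in Theorem \ref{th:main}, and the root discriminant cannot be replaced by the discriminant.

It is suggested in \cite{KRS} that the Pythagoras numbers of quadratic extensions of a field are governed by its invariant $g(2)$ and not by its own Pythagoras number. As far as boundedness is concerned, part (1) below shows that the two carry the same information.

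\begin{corollary}\label{co:main}
Let $K$ denote a totally real number field.
\begin{enumerate}
\item The invariant $g_{\O_K}(r)$, and $\P(\O_L)$ for all extensions $L/K$ of degree at most $r$, are bounded in terms of $r$ and $\P(\O_K)$ only.
\item Along a sequence of fields $K$ with no subfields except $\Q$ and $K$, we have $\P(\O_K)\to\infty$ if and only if both $[K:\Q]\to\infty$ and $\rd(K)\to\infty$.
\item Among the Galois extensions $K/\Q$ with solvable group of bounded derived length, $\P(\O_K)$ tends to infinity with $[K:\Q]$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{se:consequences}.
\end{proof}

\subsection{Structure of the paper}

Section \ref{se:prelims} states the results on lattices that we quote. Section \ref{se:lemmata} contains three lemmata on additive maps from a lattice to a number field. In Section \ref{se:relations} we turn the hypothesis $\P(\O_K)\le n$ into the existence of certain auxiliary tensors, and Section \ref{se:subfield} uses them to find the subfield. The upper bound is proved in Section \ref{se:upper}, independently of Sections \ref{se:lemmata}--\ref{se:subfield}. Section \ref{se:consequences} derives the corollary.

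\section{Preliminaries}\label{se:prelims}

The fields $F$ and $K$ are totally real, of degrees $f$ and $d$. Their real embeddings are denoted by $\rho$ and $\sigma$, respectively. We write $\mathfrak d$ for the different of $F$, put $\gamma_F=\frac12\log\rd(F)$, and denote the absolute logarithmic Weil height by $h$:
\[
f\,h(x)=\sum_{\mathfrak p}\max\{0,-\ord_{\mathfrak p}x\}\log\Nm\mathfrak p+\sum_\rho\log\max\{1,|\rho(x)|\}\qquad(x\in F).
\]

A \emph{lattice} $\Gamma$ is a discrete subgroup of a Euclidean space. Its covolume and covering radius are measured in its span $\Gamma_\R$, and the zero lattice has covolume $1$. A quotient by a primitive sublattice is identified with the corresponding orthogonal projection. Powers $\Gamma^t$ are orthogonal sums. By Minkowski's theorem, a lattice of rank $N\ge1$ has a nonzero vector of length at most $\sqrt N\covol(\Gamma)^{1/N}$. A ball of radius $R$ has volume at most $e^{\pi R^2}$ in every dimension, as one sees by integrating $e^{-\pi\|x\|^2}$.

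\subsection{Slopes}

A \emph{bundle} $E$ over $\O_F$ is a finitely generated projective module with a Euclidean norm $\|\cdot\|_\rho$ on $E\otimes_\rho\R$ for each $\rho$. If $x_1,\dots,x_r\in E$ is a basis of $E\otimes F$, then
\[
\deg E=\frac1f\Bigl(\log\bigl[E:\textstyle\sum\O_Fx_i\bigr]-\displaystyle\sum_\rho\log\|x_1\wedge\dots\wedge x_r\|_\rho\Bigr).
\]
The degree is additive in exact sequences, with induced and quotient norms. The slope of $E\ne0$ is $\mu(E)=\deg E/\rk E$, and $\mumax(E)$ is the largest slope of a nonzero submodule. The bundle is \emph{semistable} if these two agree. Every bundle has a Harder--Narasimhan filtration by saturated submodules, with semistable quotients of decreasing slopes. These slopes, each counted with the rank of its quotient, are \emph{the slopes of $E$}. We use the following facts; see \cite{Ch} for the background.

\begin{enumerate}
\item[(S1)] If $\phi\colon E\to E'$ is an injective $\O_F$-linear map, then
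$\mumax(E)\le\mumax(E')+\frac1f\sum_\rho\log\|\phi\|_\rho$.
\item[(S2)] With the norm $(\sum_\rho\|x\|_\rho^2)^{1/2}$, the bundle $E$ is a lattice of covolume $\exp\bigl(f\rk(E)(\gamma_F-\mu(E))\bigr)$.
\item[(S3)] We identify a subspace $M\subset F^k$ with the bundle $M\cap\O_F^k$. Then $-\deg M\ge0$ is the height of its Pl\"ucker point, with Euclidean norms at the real places. In particular, the entries of its reduced echelon basis have height at most $-\deg M$.
\item[(S4)] (Chen \cite[Theorem 1.1]{Ch}.) For nonzero bundles $E_i$,
\[
\mumax(E_1\otimes\dots\otimes E_s)\le\sum_i\bigl(\mumax(E_i)+\log\rk E_i\bigr).
\]
\end{enumerate}
It is essential for us that no discriminant appears in (S4).

\subsection{Stable lattices}

Lattices are the bundles over $\Z$, with $\deg\Gamma=-\log\covol\Gamma$. Let $\deg^+\Gamma\ge0$ be the largest degree of a sublattice. It is the sum of the positive slopes, and it is additive under orthogonal sums. We call $\Gamma$ \emph{stable} if $\deg\Gamma=\deg^+\Gamma=0$.

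\begin{theorem}[Regev and Stephens-Davidowitz; Klartag and Lehec]\label{th:cover}
There is an absolute constant $c_0\ge1$ such that every stable lattice of rank $N$ has covering radius at most $c_0\sqrt N$.
\end{theorem}

Indeed, \cite[Theorem 6.7]{RS} bounds this radius by an absolute multiple of $\sqrt N$ times the largest isotropic constant of a symmetric convex body of dimension at most $N$. Isotropic constants are bounded by the solution of the slicing problem \cite{KL}. The counting estimate we need follows in a standard way.

\begin{lemma}\label{le:count}
A lattice $\Gamma$ of rank at most $N$ has at most $\exp\bigl(\deg^+\Gamma+\pi(R+c_0)^2N\bigr)$ points of length at most $R\sqrt N$. If its rank is $N$, it has at least $\exp(\deg\Gamma)$ points of length at most $\sqrt N$.
\end{lemma}
\begin{proof}
Split $\Gamma_\R$ orthogonally along the Harder--Narasimhan filtration, and multiply each piece of slope $\mu<0$ by $e^\mu$. This contraction cannot decrease the number of points in the ball. The new lattice has degree $\deg^+\Gamma$ and a filtration with semistable quotients of nonnegative slopes. Squares of covering radii are subadditive along a filtration, so its covering radius is at most $c_0\sqrt N$. The Voronoi cells of the points being counted therefore lie in a ball of radius $(R+c_0)\sqrt N$, which gives the upper bound.

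For the lower bound, some translate of a unit cube contains at least $1/\covol\Gamma$ lattice points. Subtract one of them from all of them.
\end{proof}

\subsection{A convention}

Shapira and Weiss \cite{SW} proved that the closure of every orbit of the positive diagonal group on lattices of covolume $1$ in $\R^d$ contains a stable lattice. The orbit of the rescaled Minkowski embedding of $\O_K$ is compact by Dirichlet's unit theorem. This justifies the following.

\begin{convention}\label{co:norm}
For each $K$ we fix numbers $\lambda_\sigma>0$ such that the image of $\O_K$ under $x\mapsto(\sigma(x)/\lambda_\sigma)_\sigma$ is a stable lattice in $\R^d$. In Sections \ref{se:relations} and \ref{se:subfield} we identify $\O_K$ with this lattice, so that $\|x\|^2=\sum_\sigma\sigma(x)^2/\lambda_\sigma^2$. The standard basis of $\R^d$ is $(e_\sigma)$.
\end{convention}

\section{Lemmata on additive maps}\label{se:lemmata}

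Throughout this section, $\Gamma$ is a nonzero lattice of covering radius at most $R$, and $\Gamma(t)$ is the set of its points of length at most $tR$. Subdividing a segment and rounding to $\Gamma$, we see that every element of $\Gamma(t)$ is a sum of $\lceil t\rceil$ elements of $\Gamma(3)$. No constant below depends on the rank of $\Gamma$.

\begin{lemma}\label{le:extend}
Let $\theta$ be a map from $\Gamma(5)$ to an abelian group such that $\theta(x+y)=\theta(x)+\theta(y)$ whenever $x,y,x+y\in\Gamma(5)$. Then some additive map on $\Gamma$ agrees with $\theta$ on $\Gamma(3)$.
\end{lemma}
\begin{proof}
Choose a nearest lattice point $[z]$ for each $z\in\Gamma_\R$, compatibly with translations by $\Gamma$. For $\|z-z'\|\le3R$ put $\omega(z,z')=\theta([z']-[z])$. Then
\[
\omega(z,z'')=\omega(z,z')+\omega(z',z'')
\]
for triples of diameter at most $3R$. Extend $\omega$ to all pairs by summing along a fine subdivision of the segment from $z$ to $z'$. The result does not depend on the subdivision. Cutting a triangle into small triangles shows that the displayed identity now holds for all triples. Since $\omega$ is invariant under translations by $\Gamma$, the map $y\mapsto\omega(0,y)$ is additive on $\Gamma$.
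\end{proof}

\begin{lemma}\label{le:disc}
There is an absolute constant $c_1$ with the following property. Let $\psi\colon\Gamma\to F$ be additive, and suppose that $W=\Q\psi(\Gamma)$ has dimension at least $3f/4$. If $h(\psi(y))\le H$ for all $y\in\Gamma(3)$, then $\gamma_F\le c_1(H+1)$.
\end{lemma}
\begin{proof}
Let $\mathbb T=\Gamma_\R/\Gamma$, and let $r(x)$ be a measurably chosen representative of $x\in\mathbb T$ in the Voronoi cell. For independent uniform $x,x'\in\mathbb T$, put
\[
y=r(x)+r(x')-r(x+x')\in\Gamma(3).
\]
This random vector has two properties.

\textbf{(i)} \emph{For every proper subgroup $\Gamma'\subset\Gamma$, we have $y\notin\Gamma'$ with probability at least $1/6$.}
This is the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. Suppose the claim is false, and let $\bar r$ be $r$ modulo $\Gamma'$. Fix $z\in\mathbb T$. With probability greater than $2/3$,
\[
\bar r(z+x)+\bar r(x')=\bar r(z+x+x')=\bar r(z+x')+\bar r(x).
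\]
Hence $\bar r(z+x)-\bar r(x)$ takes a single value $u(z)$ with probability greater than $2/3$. Three events of such probability have a common point, so $u(z+z')=u(z)+u(z')$. Thus $u$ splits the projection $\Gamma_\R/\Gamma'\to\mathbb T$. The nonzero finitely generated group $\Gamma/\Gamma'$ is then a direct summand of a divisible group, which is impossible.

\textbf{(ii)} \emph{If $\ell$ is a linear form on $\Gamma_\R$ and $v=(\mathbb E\,\ell(r(x))^2)^{1/2}$, then $|\ell(y)|\ge v$ with probability at least a positive absolute constant.}
The three terms of $y$ are pairwise independent and uniform on a symmetric convex body, so $\mathbb E\,\ell(y)^2=3v^2$. Moments of a linear form on a convex body are comparable up to absolute constants (Borell's lemma), so $\mathbb E\,\ell(y)^4=O(v^4)$. Now apply the Paley--Zygmund inequality.

Extend $\psi$ linearly to $\Gamma_\R\to F\otimes\R$. Let $\mathfrak a$ be the fractional ideal generated by $1$ and $\psi(\Gamma)$. Let $v_\rho$ be the maximum of $1$ and the number $v$ attached to $\ell=\rho\circ\psi$, and put
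\[
X=\frac1f\Bigl(-\log\Nm\mathfrak a+\sum_\rho\log v_\rho\Bigr)\ge0.
\]
If $\ord_{\mathfrak p}\mathfrak a<0$, the condition $\ord_{\mathfrak p}\psi(y)>\ord_{\mathfrak p}\mathfrak a$ defines a proper subgroup of $\Gamma$. Estimating $\mathbb E\,h(\psi(y))$ from below one place at a time, by (i) and (ii), we get $X=O(H)$.

Give $F\otimes\R$ the norm $(\sum_\rho\rho(z)^2/v_\rho^2)^{1/2}$. Then $\covol\mathfrak a=e^{f(\gamma_F-X)}$. The vector $\psi(r(x))$ is uniformly distributed in the torus $W_\R/(\mathfrak a\cap W)$. Its expected squared length is at most $f$, so it has length at most $\sqrt{2f}$ with probability at least $1/2$. Therefore
\[
\covol(\mathfrak a\cap W)\le2e^{2\pi f}.
\]

The dual lattice of $\mathfrak a$ is $\mathfrak a^{-1}\mathfrak d^{-1}$ with the norm $(\sum_\rho v_\rho^2\rho(z)^2)^{1/2}$. By the AM--GM inequality, its nonzero vectors have length at least $\sqrt f\,e^{X-2\gamma_F}\ge\sqrt f\,e^{-2\gamma_F}$. The dual of $\mathfrak a/(\mathfrak a\cap W)$ is a sublattice of it of rank at most $f/4$, so by Minkowski's theorem this dual has covolume at least $e^{-f\gamma_F/2}$. Altogether
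\[
f(\gamma_F-X)\le\log2+2\pi f+f\gamma_F/2,
\]
which proves the lemma.
\end{proof}

The last lemma rests on the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. Let $W,W'$ be nonzero $\Q$-subspaces of $F$, let $WW'$ be the span of their products, and let $F'$ be the subfield $\{x\in F:xWW'\subset WW'\}$. The theorem says that
\begin{equation}\label{eq:kneser}
\dim WW'\ge\dim W+\dim W'-[F':\Q].
\end{equation}

\begin{lemma}\label{le:kneser}
Let $\psi\colon\Gamma\to F$ be additive, and let $W=\Q\psi(\Gamma)$ have dimension $w>0$. Suppose that $\dim(W+\psi(y)W)\le\frac{21}{20}w$ for all $y\in\Gamma(2)$. Then $W\subset\xi F'$ for some $\xi\in F^\times$ and some subfield $F'\subset F$ of degree at most $\frac{11}{10}w$.
\end{lemma}
\begin{proof}
For $x\in W$, let $T_x\colon W\to F/W$ be multiplication by $x$. Let $m$ be the maximal rank of these maps, attained at $x_0$. We claim that $m\le w/10$.

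Take an $m\times m$ minor of $T_{\psi(y)}$ which is not identically zero. It is a polynomial of degree $m$ in $y\in\Gamma\cong\Z^N$; scale it to have coprime integer coefficients. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the average order of vanishing on $\mathbb F_2^N$ of a nonzero polynomial of degree $m$ over $\mathbb F_2$ is at most $m/2$. Reduction modulo $2$ cannot lower the order of vanishing, and $\Gamma(2)$ meets every class of $\Gamma/2\Gamma$. So at some $y\in\Gamma(2)$ our minor vanishes to order at most $m/2$. A determinant vanishes to order at least the corank of the matrix. Hence $m/2\le\rk T_{\psi(y)}\le w/20$, as claimed.

Next we use an argument of Flanders \cite{Fl}. Put $W'=\ker T_{x_0}$. Every $T_x$ maps $W'$ into the image of $T_{x_0}$, since otherwise $T_{x_0+tx}$ would have rank greater than $m$ for small rational $t\neq0$. Thus $WW'\subset W+x_0W$. We now have $\dim WW'\le\frac{11}{10}w$ and $\dim W'\ge\frac9{10}w$, so \eqref{eq:kneser} gives $[F':\Q]\ge\frac8{10}w$. Hence $WW'$ is one-dimensional over $F'$, and the lemma follows.
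\end{proof}

\section{Few squares force many relations}\label{se:relations}

In this section we assume that $\P(\O_K)\le n$, and put $k=2n+1$. We fix $y=(y_1,\dots,y_k)\in\O_K^k$ with $\|y\|\le R\sqrt d$, and study the lattice of relations
\[
\mathcal R=\{w\in\O_K^k: y_1w_1+\dots+y_kw_k=0\}\subset\R^k\otimes\R^d .
\]

\subsection{The idea}

If the subfield $F$ of Theorem \ref{th:main} exists, then the $y_i$ satisfy a relation $c\in F^k$ of bounded height. Multiplying $c^{\otimes s}$ by a suitable element of $K$ then gives a short tensor, for every $s$. We shall construct such tensors without knowing $F$.

A \emph{row} of an array $P=(P_{i_1\dots i_s})\in K^{k^s}$ is a vector in $K^k$ obtained by fixing all indices but one. There are $sk^{s-1}$ rows.

\begin{proposition}\label{pr:tensor}
For each $s\ge1$ there is a nonzero $P\in\O_K^{k^s}$ with all rows in $\mathcal R$ and $\|P\|\le C\sqrt d$, where $C$ depends only on $n$, $R$ and $s$.
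\end{proposition}

We first count sums of squares in a region stretched at a few embeddings. This shows that for most $\sigma$ there is a relation approximately supported at $\sigma$, up to an error in a fixed subspace of small dimension. The tensor powers of these vectors are approximate solutions to our problem, and integrality produces an exact one.

\subsection{The proof}

For a set $E$ of embeddings of $K$ and for $T\ge0$, let $D=D_{E,T}$ multiply the coordinates indexed by $E$ by $e^{-T}$ and fix the others. It acts on $\R^d$ and on its powers. The next lemma is the only place where the Pythagoras number is used.

\begin{lemma}\label{le:relations}
There is $C_1=C_1(n,R)$ such that $\deg^+(D\mathcal R)\ge T|E|-C_1d$ for all $E$ and $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:count}, at least $e^{kT|E|}$ vectors $w\in\O_K^k$ satisfy $\|Dw\|\le\sqrt{kd}$. For such $w$ and either sign, we can write
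\[
\alpha_\pm=\sum_{i=1}^k(w_i\pm y_i)^2=\sum_{j=1}^nx_j^2,\qquad x\in\O_K^n.
\]
Then $\|Dx\|=\|D(w\pm y)\|\le(\sqrt k+R)\sqrt d$. As $\O_K^n$ is stable, $\deg^+(D\O_K^n)\le nT|E|$. By Lemma \ref{le:count}, each of $\alpha_+,\alpha_-$ takes at most $e^{nT|E|+O(d)}$ values.

Now $4\sum y_iw_i=\alpha_+-\alpha_-$ and $k=2n+1$. So $\sum y_iw_i$ takes the same value on at least $e^{T|E|-O(d)}$ of our vectors. Their differences give that many points of $D\mathcal R$ of length at most $2\sqrt{kd}$. Apply Lemma \ref{le:count} once more.
\end{proof}

\begin{lemma}\label{le:local}
Let $0<\eps<1$ and $B\ge1$. There are a number $\tau\ge0$, bounded in terms of $n,R,\eps,B$, a primitive sublattice $U\subset\mathcal R$ with $\deg U\ge-\tau kd$, and a set $E_0$ of fewer than $\eps d$ embeddings, with the following property. For each $\sigma\notin E_0$ there is a unit vector $c_\sigma\in\R^k$ such that
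\[
\operatorname{dist}\bigl(c_\sigma\otimes e_\sigma,\ U_\R+\R^k\otimes\R^{E_0}\bigr)\le e^{-B(\tau+1)}.
\]
\end{lemma}
\begin{proof}
Put $\tau_0=0$ and $\tau_{i+1}=\max\{2kB(\tau_i+1),\,4C_1/\eps\}$. The lattice $\mathcal R$ has at most $kd$ slopes. So for some $i\le4k/\eps$, at most $\eps d/4$ of them lie in $[-\tau_{i+1},-\tau_i)$. Put $\tau=\tau_i$ and $T=\tau_{i+1}$. Let $U\subset U'$ be the members of the Harder--Narasimhan filtration of $\mathcal R$ which collect the slopes $\ge-\tau$ and $\ge-T$, respectively. Then $\deg U\ge-\tau kd$.

Let $E$ be any set of $\lceil\eps d\rceil$ embeddings. For $\Gamma\subset\mathcal R$, put $J(\Gamma)=\deg D\Gamma-\deg\Gamma$; this depends only on $\Gamma_\R$. Maps induced by $D$ on quotients of subspaces have singular values in $[e^{-T},1]$. Hence
\[
0\le J(\Gamma')-J(\Gamma)\le T(\rk\Gamma'-\rk\Gamma)\qquad\text{for }\Gamma\subset\Gamma'.
\]
Suppose that the image of $\Gamma$ in $\mathcal R/U'$ has rank $t$. That image has degree at most $-Tt$, and $\deg(\Gamma\cap U')\le0$ by stability. So $\deg\Gamma\le-Tt$. Also
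\[
J(\Gamma)\le J(\Gamma\cap U')+Tt\le J(U')+Tt\le J(U)+T\eps d/4+Tt.
\]
Adding these, we get $\deg^+(D\mathcal R)\le J(U)+T\eps d/4$. Since $C_1\le T\eps/4$, Lemma \ref{le:relations} gives $J(U)\ge T|E|/2$.

Let $\Pi$ and $\Pi_E$ be the orthogonal projections onto $U_\R$ and $\R^k\otimes\R^E$. Consider the positive definite matrix $H=I-(1-e^{-2T})\Pi$, and write $H[E]$ for its principal block on $\R^k\otimes\R^E$. We have $D^2=I-(1-e^{-2T})\Pi_E$, so the identity $\det(I-XY)=\det(I-YX)$ yields
\[
\det H[E]=\det\bigl(I-(1-e^{-2T})\Pi\,\Pi_E\bigr)=e^{-2J(U)}\le e^{-T|E|}.
\]
The matrix $H$ does not depend on $E$. It follows that some set $E_0$ with $|E_0|<\lceil\eps d\rceil$ satisfies
\[
\det H[E_0\cup\{\sigma\}]\le e^{-T}\det H[E_0]\qquad\text{for all }\sigma\notin E_0.
\]
Indeed, otherwise we could start from the empty set and add one embedding at a time to reach a set $E$ violating the previous bound.

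The ratio of these two determinants is the determinant of the Schur complement, which is the quadratic form
\[
c\longmapsto\min_{u\in\R^k\otimes\R^{E_0}}\bigl\langle H(c\otimes e_\sigma+u),\,c\otimes e_\sigma+u\bigr\rangle
\]
on $\R^k$. This form is therefore at most $e^{-T/k}\le e^{-2B(\tau+1)}$ at some unit vector $c_\sigma$. Finally, $\langle Hz,z\rangle\ge\operatorname{dist}(z,U_\R)^2$ for all $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tensor}]
Put $L=sk^{s-1}$. Apply Lemma \ref{le:local} with $\eps=1/(4+4kL)$ and with $B$ large in terms of $k$ and $s$. Let
\[
\Phi\colon(\R^k)^{\otimes s}\otimes\R^d\longrightarrow(U_\R^\perp)^L
\]
send an array to the orthogonal projections of its rows. Then $\|\Phi\|\le\sqrt s$. We claim that at least $d/2$ of the $k^sd$ singular values of $\Phi$, zeros included, are at most
\[
\eta=2\sqrt s\,e^{-B(\tau+1)}<1.
\]

Define $\Phi'$ in the same way, with $U_\R+\R^k\otimes\R^{E_0}$ in place of $U_\R$. Then $\Phi-\Phi'$ has rank at most $kL|E_0|$. The vectors $v_\sigma=c_\sigma^{\otimes s}\otimes e_\sigma$ for $\sigma\notin E_0$ are orthonormal. In each of the $s$ directions, the rows of $v_\sigma$ are multiples of $c_\sigma\otimes e_\sigma$, and the squares of the multipliers sum to $1$. Hence $\|\Phi'v_\sigma\|^2\le\eta^2/4$.

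The span of the $v_\sigma$ has a subspace of dimension at least $d-(1+kL)|E_0|\ge3d/4$ on which $\Phi=\Phi'$. On this subspace, the quadratic form $\|\Phi v\|^2$ has trace at most $d\eta^2/4$. So at most $d/4$ of its eigenvalues exceed $\eta^2$, and the claim follows from the min-max principle.

The map $\Phi$ sends $\O_K^{k^s}$ into the lattice $(\O_K^k/U)^L$. By stability,
\[
\deg^+(\O_K^k/U)\le-\deg U\le\tau kd,
\]
so the image has covolume at least $e^{-L\tau kd}$. Let $\mathcal K=\O_K^{k^s}\cap\ker\Phi$. This lattice spans $\ker\Phi$, because the image is discrete. If $p$ is the product of the nonzero singular values of $\Phi$, then the image has covolume $p/\covol\mathcal K$. Using stability again, we obtain
\begin{equation}\label{eq:kernel}
1\le\covol\mathcal K\le p\,e^{L\tau kd}.
\end{equation}

If $\rk\mathcal K<d/4$, then $p\le s^{k^sd/2}\eta^{d/4}$. This contradicts \eqref{eq:kernel} once $B$ is large in terms of $k$ and $s$, whatever the value of $\tau$. So $d/4\le\rk\mathcal K\le k^sd$. Moreover, \eqref{eq:kernel} gives $\covol\mathcal K\le e^{O(d)}$, with a constant depending only on $n,R,s$. Minkowski's theorem now provides a nonzero $P\in\mathcal K$ of length $O(\sqrt d)$. Its rows lie in $U\subset\mathcal R$.
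\end{proof}

\section{A small Pythagoras number gives a large subfield}\label{se:subfield}

We now prove Theorem \ref{th:main}. Suppose that it fails for some $n$, and put $k=2n+1$. Then there are fields $K_\nu$, $\nu=1,2,\dots$, such that $\P(\O_{K_\nu})\le n$ and
\begin{equation}\label{eq:contra}
\gamma_F\ge\nu\quad\text{for every subfield $F\subset K_\nu$ with $[K_\nu:F]\le2n$.}
\end{equation}

\begin{convention}
We fix a non-principal ultrafilter on the set of indices $\nu$ and omit $\nu$ from the notation. In this section, fields, elements, subspaces and maps are sequences indexed by $\nu$. A statement about them is required to hold on a set of indices belonging to the ultrafilter. Limits, $O(\cdot)$ and $o(\cdot)$ are taken along the ultrafilter. A \emph{constant} is a number independent of $\nu$; thus a bounded sequence of integers is a constant.
\end{convention}

An element $x$ of $\O_K$, or of a constant power of $\O_K$, is \emph{short} if $\|x\|=O(\sqrt d)$. The short elements of $\O_K$ form a group $A$. By Theorem \ref{th:cover}, Section \ref{se:lemmata} applies to $\Gamma=\O_K^t$ with $R=c_0\sqrt{td}$, and we use the notation $\O_K(3)$, $\O_K^t(2)$, etc.\ introduced there. In particular, $\O_K(3)$ generates $\O_K$, and each element of $A$ is a sum of a constant number of elements of $\O_K(3)$.

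\subsection{Admissible subfields}

For a subfield $F\subset K$ and $y\in A^k$, put
\[
M_F(y)=\{c\in F^k:c_1y_1+\dots+c_ky_k=0\}.
\]
Let $P\in K^{k^s}=(K^k)^{\otimes s}$ be nonzero, and let $M$ be a subset of $K^k$. The \emph{defect} of $P$ with respect to $M$ is the least $j$ such that $P$ is a $K$-linear combination of pure tensors, each with at most $j$ factors outside the $K$-span of $M$. Enlarging $M$ cannot increase the defect. The defect with respect to $\{0\}$ is $s$.

\begin{definition}
A subfield $F\subset K$ is \emph{admissible} if for every $y\in A^k$ there is a constant $j$ with the following property: for every constant $s\ge1$, some nonzero short $P\in\O_K^{k^s}$ has defect at most $j$ with respect to $M_F(y)$.
\end{definition}

An array with all rows in $M_K(y)$ belongs to $M_K(y)^{\otimes s}$. So $K$ itself is admissible, with $j=0$, by Proposition \ref{pr:tensor}. Every admissible $F$ satisfies $[K:F]\le2n$. Otherwise we could choose $y_1,\dots,y_k\in\O_K(3)$ linearly independent over $F$; then $M_F(y)=0$, and $s>j$ gives a contradiction.

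From now on, \emph{$F$ is an admissible subfield of the largest possible index.} Then $d=O(f)$, and $\gamma:=\gamma_F\to\infty$ by \eqref{eq:contra}. Put
\[
\Theta=\{\theta\in F:h(\theta)=o(\gamma)\}.
\]
By the usual height inequalities, $\Theta$ is a subfield of the ultraproduct of the fields $F$. We shall show that $\Theta$ lies in a proper subfield of $F$, and that this subfield is again admissible.

\subsection{Relations of small height}

The next step plays the slopes of a high tensor power against a short section of it. This device is familiar from Diophantine approximation; compare \cite{FW}.

\begin{lemma}\label{le:descent}
For every $y\in A^k$ there is a constant $j'$ such that, for every constant $s\ge1$, some nonzero short $P\in\O_K^{k^s}$ has defect at most $j'$ with respect to $M_F(y)\cap\Theta^k$. In particular, any $k$ elements of $A$ are linearly dependent over $\Theta$.
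\end{lemma}
\begin{proof}
View $M=M_F(y)$ as a bundle over $\O_F$. By (S3) its slopes are at most $0$, and there are at most $k$ of them. Let $M'$ be the member of its Harder--Narasimhan filtration which collects the slopes that are $o(\gamma)$. By (S3), $M'$ has a basis in $\Theta^k$. So it suffices to bound the defect with respect to $M'$.

Let $\mathcal V$ be $\O_K$, viewed as a bundle over $\O_F$ with the norms
\[
\|x\|_\rho^2=\sum_{\sigma\mid\rho}\sigma(x)^2/\lambda_\sigma^2.
\]
Its underlying lattice is stable, so $\mumax(\mathcal V)\le\gamma$ by (S2). Every nonzero short vector $x$ satisfies
\begin{equation}\label{eq:short}
\frac1f\sum_\rho\log\|x\|_\rho\le\frac12\log\frac{\|x\|^2}f\le O(1).
\end{equation}
Put $Q_0=M'$, $Q_1=M/M'$ and $Q_2=\O_F^k/M$. The map $c\mapsto\sum c_iy_i$ embeds $Q_2$ in $\mathcal V$ and has norm at most $\|y\|_\rho$ at $\rho$. Using (S1) and \eqref{eq:short} for $Q_2$, we find that those $Q_a$ which are nonzero satisfy
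\begin{equation}\label{eq:slopes}
\mumax(Q_0)\le0,\qquad\mumax(Q_1)\le-\delta\gamma,\qquad\mumax(Q_2)\le\gamma+O(1).
\end{equation}
Here $\delta>0$ is a constant depending only on $y$.

Take $j$ from the definition of admissibility. Fix $s$, and take a corresponding $P\in(\O_F^k)^{\otimes s}\otimes\mathcal V$. Choose a basis of $F^k$ adapted to the flag $M'\subset M\subset F^k$, and give its vectors the types $0,1,2$ accordingly. Expand $P$ in this basis, with coefficients in $K$. Each monomial has a type in $\{0,1,2\}^s$.

Let $(a_1,\dots,a_s)$ be maximal, in the componentwise order, among the types which occur in $P$. Let it have $s_1$ entries equal to $1$ and $s_2$ entries equal to $2$. Then $s_2\le j$. Project the $i$-th tensor factor to $\O_F^k$, $\O_F^k/M'$ or $\O_F^k/M$, according as $a_i=0$, $1$ or $2$. By maximality, exactly the monomials of type $(a_1,\dots,a_s)$ survive. Each $Q_{a_i}$ is saturated in the module to which we projected. So the image of $P$ is a nonzero element
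\[
P'\in Q_{a_1}\otimes\dots\otimes Q_{a_s}\otimes\mathcal V,\qquad\text{with }\|P'\|_\rho\le\|P\|_\rho\text{ for all }\rho.
\]
By \eqref{eq:short}, the submodule $\O_FP'$ has degree at least $-O(1)$. Hence (S4) and \eqref{eq:slopes} give
\[
0\le-s_1\delta\gamma+(s_2+1)\gamma+O(1),
\]
where the implied constant may depend on $s$. Since $\gamma\to\infty$, we get $s_1\le(j+1)/\delta$.

Every type occurring in $P$ lies below a maximal one. So $P$ has defect at most $j'=j+(j+1)/\delta$ with respect to $M'$, and $j'$ does not depend on $s$. Taking $s>j'$ shows that $M'\neq0$.
\end{proof}

\subsection{The smaller subfield}

\begin{lemma}\label{le:proper}
There is a subfield $F'\subsetneq F$ which contains every element of $\Theta$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:descent}, the $\Theta$-span of $A$ has a basis $b_1,\dots,b_r\in A$ with $1\le r\le2n$. We first realise the coordinates in this basis by additive maps, one for each $\nu$.

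For each $\nu$ and each $y\in\O_K(5)$, choose a solution of $y=\sum\theta_i(y)b_i$ with $\theta_i(y)\in F$ and with $\max_ih(\theta_i(y))$ minimal, if a solution exists. Any sequence of such elements $y$ lies in $A$, and so has coordinates in $\Theta$. Choosing the worst $y$ for each $\nu$, we see that solutions exist for all $y\in\O_K(5)$ and that their heights are $o(\gamma)$ uniformly in $y$.

Similarly, $\theta_i(x+y)=\theta_i(x)+\theta_i(y)$ whenever $x,y,x+y\in\O_K(5)$. Indeed, a sequence of counterexamples would give a nontrivial relation over $\Theta$ among the $b_i$. Lemma \ref{le:extend} now gives additive maps $\theta_i\colon\O_K\to F$ which agree with the chosen ones on $\O_K(3)$. They satisfy
\begin{equation}\label{eq:coords}
\theta_i(A)\subset\Theta\qquad\text{and}\qquad y=\sum_i\theta_i(y)b_i\quad\text{for all }y\in\O_K.
\end{equation}

Call a $\Q$-subspace $W\subset F$ \emph{tame} if $W=\Q\psi(\O_K^t)$ for a constant $t$ and an additive map $\psi\colon\O_K^t\to F$ with $\psi(A^t)\subset\Theta$. If $W$ is tame and $\theta\in\Theta$, then $W+\theta W$ is tame. Let $\beta\le1$ be the supremum of $\lim(\dim W/f)$ over all tame $W$. By \eqref{eq:coords}, one of the spaces $\Q\theta_i(\O_K)$ has dimension at least $d/r$, so $\beta>0$.

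Choose a tame $W=\Q\psi(\O_K^t)$ with $\lim(\dim W/f)>\frac{20}{21}\beta$. Then
\begin{equation}\label{eq:invariant}
\dim(W+\theta W)\le\tfrac{21}{20}\dim W\qquad\text{for every }\theta\in\Theta.
\end{equation}
Apply this to $\theta=\psi(y)$, where for each $\nu$ the vector $y\in\O_K^t(2)$ maximises the left-hand side. This verifies the hypothesis of Lemma \ref{le:kneser}. So $W\subset\xi F'$ for a subfield $F'\subset F$ of degree at most $\frac{11}{10}\dim W$. For nonzero $\theta\in\Theta$, inequality \eqref{eq:invariant} gives $W\cap\theta W\ne0$, and therefore $\theta\in F'$.

Finally, suppose that $F'=F$. Then $\dim W\ge\frac{10}{11}f$. The maximum of $h(\psi(y))$ over $y\in\O_K^t(3)$ is $o(\gamma)$, because $\psi(A^t)\subset\Theta$. So Lemma \ref{le:disc} gives $\gamma\le c_1(o(\gamma)+1)$, contradicting $\gamma\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $F'$ from Lemma \ref{le:proper}. For every $y\in A^k$ we have $M_F(y)\cap\Theta^k\subset M_{F'}(y)$. Hence $F'$ is admissible by Lemma \ref{le:descent}. But $[K:F']>[K:F]$, contrary to the choice of $F$. So no sequence satisfying \eqref{eq:contra} exists.
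\end{proof}

\section{Upper bound}\label{se:upper}

The methods of this section are classical. We need them in a form where every loss is at most exponential in $f=[F:\Q]$ and polynomial in $\Delta_F$.

\subsection{Large integers}

\begin{lemma}\label{le:round}
There is an absolute constant $c_2\ge1$ such that, with $\kappa=c_2\rd(F)$, for every $(z_\rho)\in\R^f$ there is $x\in\O_F$ with $|\rho(x)-z_\rho|\le\kappa$ for all $\rho$.
\end{lemma}
\begin{proof}
Fix a smooth function $\phi$ supported in $[-1,1]$ with $\hat\phi(0)=1$ and $|\hat\phi(t)|\le C(1+|t|)^{-3}$. By Poisson summation,
\[
\sum_{x\in\O_F}\prod_\rho\phi\Bigl(\frac{\rho(x)-z_\rho}\kappa\Bigr)=\frac{\kappa^f}{\sqrt{\Delta_F}}(1+S),\qquad |S|\le\sum_{0\ne\xi\in\mathfrak d^{-1}}\prod_\rho\frac{C}{(1+|\kappa\rho(\xi)|)^3}.
\]
For $\xi\ne0$ we have $\prod_\rho|\kappa\rho(\xi)|\ge c_2^f\ge1$. In particular, a half-open unit cube contains at most one point of $\kappa\mathfrak d^{-1}$. Bound one of the three powers in the denominator by the product inequality, and sum the other two over unit cubes. This gives $|S|\le(2\zeta(2)C/c_2)^f$, which is less than $1$ for large $c_2$. So some term on the left is nonzero.
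\end{proof}

Large integers which are locally represented by a lattice of rank at least $5$ are represented globally \cite{HKK}. An explicit threshold for all such lattices is given in \cite{KMVY}, but it is exponential in a power of $\Delta_F$. For a single convenient lattice, theta series give the threshold we need.

\begin{proposition}\label{pr:eight}
There is an absolute constant $c_3$ with the following property. If $\alpha\in\O_F$ is totally positive and $\Nm(\alpha)>c_3^f\Delta_F^{15/2}$, then $8\alpha$ is a sum of eight squares in $\O_F$.
\end{proposition}
\begin{proof}
In this proof $C$ denotes absolute constants. Put $Q(v)=\frac12\sum v_i^2$ on $F^8$, and let $L_0=E_8\otimes\O_F\subset\frac12\O_F^8$. It suffices to show that $L_0$ represents $\alpha$. For a lattice $L$ on $F^8$ in the genus of $L_0$, let $r_L(\alpha)$ be the number of representations. At every finite place, $L_0$ is a sum of four hyperbolic planes. Siegel's formula \cite{Si1} therefore says that the weighted mean of $r_L(\alpha)$ over the genus is
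\begin{equation}\label{eq:siegel}
\Bigl(\frac{(2\pi)^4}{6}\Bigr)^f\frac{\sum_{\mathfrak b\mid\alpha}\Nm\mathfrak b^3}{\zeta_F(4)\,\Delta_F^{7/2}}\ \ge\ \frac{\Nm(\alpha)^3}{\Delta_F^{7/2}}.
\end{equation}

Let $\omega$ be the Weil representation \cite{We} of $\SL_2(\mathbb A_F)$ attached to $Q$ and to the standard additive character $\mathbf e$. Write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $m(a)=\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right)$. Then
\[
\omega(n(x)m(a))\varphi(v)=|a|^4\,\mathbf e(xQ(v))\,\varphi(av).
\]
Let $\varphi_L$ be $e^{-2\pi Q}$ at each real place and the indicator function of $L_{\mathfrak p}$ at each finite place. The theta series $\vartheta_L(g)=\sum_{v\in F^8}\omega(g)\varphi_L(v)$ is left invariant under $\SL_2(F)$.

Let $\mathcal U$ be the product of the groups $\mathrm{SO}(2)$ at the real places and of the stabilisers of the row lattices $\mathfrak d_{\mathfrak p}\times\O_{\mathfrak p}$ at the finite places. Such a stabiliser is generated by the upper unipotent matrices with entry in $\mathfrak d_{\mathfrak p}^{-1}$ and the lower unipotent matrices with entry in $\mathfrak d_{\mathfrak p}$. Both fix the indicator of $L_{\mathfrak p}$, the latter because its Fourier transform is supported on $\mathfrak d_{\mathfrak p}^{-1}L_{\mathfrak p}$. So $\mathcal U$ acts on $\varphi_L$ by a unitary character independent of $L$. For $g\in n(x)m(a)\mathcal U$, the terms $v=0$ in $\vartheta_L(g)-\vartheta_{L_0}(g)$ thus cancel, and
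\begin{equation}\label{eq:cusp}
|\vartheta_L(g)-\vartheta_{L_0}(g)|\le|a|^4\sum_{v\ne0}\bigl(\varphi_L(av)+\varphi_{L_0}(av)\bigr).
\end{equation}

Here $|a|^{-1}$ is the product of the local $\mathcal U$-invariant norms of the row $(0,1)g$. Consider the rows $\xi\in F^2$ with $\xi g_{\mathfrak p}\in\mathfrak d_{\mathfrak p}\times\O_{\mathfrak p}$ for all $\mathfrak p$. Their images $\xi g_\infty$ form a lattice of covolume $\Delta_F^2$ in $\R^{2f}$, which has a nonzero point with all coordinates at most $\rd(F)$ in absolute value. Multiplying $g$ on the left by a matrix in $\SL_2(F)$ with this bottom row $\xi$, we may assume that $|a|^{-1}\le2^{f/2}\Delta_F$.

Put $u=|a|^{1/f}$. The sum $\sum_{v\neq0}\varphi_L(av)$ is the sum of $e^{-\pi\|v\|^2}$ over the nonzero points of a lattice of rank $8f$, where $\|v\|^2=2\sum_\rho a_\rho^2\rho(Q(v))$. By the AM--GM inequality, these points satisfy $\|v\|^2\ge2fu^2$. By packing, at most $(1+2j/u)^{8f}$ of them have $\|v\|\le j\sqrt{2f}$. Hence the sum is at most
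\[
e^{-\pi fu^2}\sum_{j\ge1}e^{-\pi f(j-1)^2}(1+2j/u)^{8f}\le C^fe^{-\pi fu^2}(1+2/u)^{8f}.
\]
So the right-hand side of \eqref{eq:cusp} is at most $C^f\max\{1,|a|^{-4}\}$. It follows that $|\vartheta_L-\vartheta_{L_0}|\le C^f\Delta_F^4$ everywhere.

Now take $g_\rho=n(x_\rho)m(\rho(\alpha)^{-1/2})$ at the real places and $g_{\mathfrak p}=1$ at the finite ones. Then
\[
\vartheta_L(g)=\Nm(\alpha)^{-2}\sum_\beta r_L(\beta)e^{-2\pi\Tr(\beta/\alpha)}e^{2\pi i\Tr(\beta x)}.
\]
The Fourier coefficient at $\beta=\alpha$ gives $|r_L(\alpha)-r_{L_0}(\alpha)|\le C^f\Delta_F^4\Nm(\alpha)^2$. Comparing this with \eqref{eq:siegel}, we get $r_{L_0}(\alpha)>0$.
\end{proof}

\subsection{Several variables}

For a vector $x$, we call $x^{\otimes2}=x\otimes x$ its \emph{square}. We follow the plan of \cite{BCIL,CI}: reduce the form, clear its off-diagonal entries if its minimum is large, and lower the rank otherwise.

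\begin{theorem}\label{th:tensor}
For all $D$ and $r$ there is $N(D,r)$ with the following property. Let $\rd(F)\le D$, and let finitely many vectors $x_i$ of an $F$-vector space $V$ of dimension at most $r$ generate the $\O_F$-module $M$. Then $t=\sum x_i^{\otimes2}\in V\otimes_FV$ is a sum of $N(D,r)$ squares of elements of $M$.
\end{theorem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. So we may assume that $V=FM$ has dimension $r$. Implied constants depend only on $D$ and $r$. We shall choose first a small $\eps>0$ and then a small $l_*\in(0,\sqrt\eps\,]$, both depending only on $D$ and $r$. The letter $C$ denotes constants which may also depend on $\eps$, but not on $l_*$. Let $\kappa$ be as in Lemma \ref{le:round}.

\textbf{(i) A reduced basis.} Give each $V\otimes_\rho\R$ the inner product for which $t$ is the sum of the squares of an orthonormal basis. Choose $u_1,\dots,u_r\in M$ successively, with $u_i$ outside the $F$-span of its predecessors and with $\eta_i=\max_\rho\|u_i\|_\rho$ minimal. Then $\eta_1\le\dots\le\eta_r$. For the norm $\max_\rho\|\cdot\|_\rho$, the $((i-1)f+1)$-th successive minimum of the $\Z$-lattice $M$ is at least $\eta_i$. So Minkowski's second theorem gives
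\[
(\eta_1\cdots\eta_r)^f\le C^f\covol M.
\]

Let $e_{1,\rho},\dots,e_{r,\rho}$ be the Gram--Schmidt orthonormalisation of the $u_i$ at $\rho$, and put $l_i=r\kappa\eta_i/\eps$. Applying Lemma \ref{le:round} to each coefficient, we find $v_i\in\O_Fu_1+\dots+\O_Fu_i$ such that
\[
\|v_i-l_ie_{i,\rho}\|_\rho\le\eps l_i\qquad\text{for all }\rho.
\]
For small $\eps$, the $v_i$ form a basis of $V$. All coordinates below refer to this basis. The matrix of $t$ satisfies
\[
l_il_j\rho(t_{ij})=\delta_{ij}+O(\eps).
\]
The module $M_0=\sum\O_Fv_i$ has covolume at most $\Delta_F^{r/2}\prod(2l_i)^f$, so $[M:M_0]\le C^f$. The annihilator of $M/M_0$ has norm at most this index. By Minkowski's theorem, it contains some $q\ne0$ with $|\rho(q)|\le C$ for all $\rho$.

\textbf{(ii) The case $l_r>l_*$.} Let $x_{i,r}$ be the last coordinate of $x_i$. Then $qx_{i,r}\in\O_F$, and all conjugates of $\sum_i(qx_{i,r})^2=q^2t_{rr}$ are at most $C/l_*^2$. A nonzero square in $\O_F$ has trace at least $f$. So at most $C/l_*^2$ of the $x_i$ have $x_{i,r}\ne0$. We keep these and apply the induction hypothesis to the others.

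From now on, assume that $l_1\le\dots\le l_r\le l_*$.

\textbf{(iii) Congruences.} The module $M$ has $r+1$ generators $a_j$. Expanding the cross terms of $(\sum x_i)^{\otimes2}$, we get
\[
t=\Bigl(\sum x_i\Bigr)^{\otimes2}+\sum_{j=1}^{r+1}(a_j\otimes w_j+w_j\otimes a_j)\qquad\text{for some }w_j\in M.
\]
The $j$-th bracket equals $(a_j+w_j)^{\otimes2}-a_j^{\otimes2}-w_j^{\otimes2}$. Work modulo matrices with entries in $8\O_F$. Then each coefficient $-1$ can be replaced by $8[M:M_0]^2-1$, which is a sum of four squares in $\Z$. Thus $t$ is congruent to a sum of $9r+10$ squares $z_j^{\otimes2}$ with $z_j\in M$.

Changing $z_j$ by an element of $8qM_0$ preserves this congruence. By Lemma \ref{le:round}, we may therefore assume that all conjugates of all coordinates of the $z_j$ are at most $C$ in absolute value. If $l_*$ is small enough, we obtain $t-\sum z_j^{\otimes2}=8S$, where $S$ is a symmetric matrix over $\O_F$ and
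\[
l_il_j\rho(S_{ij})=\tfrac18\delta_{ij}+O(\eps).
\]

\textbf{(iv) The off-diagonal entries.} For $i<j$, put $p=\lceil\sqrt\eps/l_j\rceil$. By Lemma \ref{le:round}, we can write $S_{ij}=pb+b'$ with $b,b'\in\O_F$ and $|\rho(b')|\le\kappa p$. Since $l_i\le l_j\le\sqrt\eps$, all conjugates of $b$ and $b'$ are $O(\sqrt\eps/l_i)$. Subtract
\[
(bv_i+pv_j)^{\otimes2}+(b'v_i+v_j)^{\otimes2}
\]
from $S$. This clears the entries $(i,j)$ and $(j,i)$ and leaves the other off-diagonal entries unchanged. It changes the conjugates of $S_{ii}$ by $O(\eps/l_i^2)$ and those of $S_{jj}$ by $O(\eps/l_j^2)$.

Do this for all pairs $i<j$. If $\eps$ is small enough, what remains of $S$ is $\sum\alpha_iv_i^{\otimes2}$, where $\alpha_i\in\O_F$ and all conjugates of $\alpha_i$ are at least $1/(16l_*^2)$. If $l_*$ is small enough, Proposition \ref{pr:eight} shows that each $8\alpha_i$ is a sum of eight squares. Since $8z^{\otimes2}=2\,(2z)^{\otimes2}$, we have written $t$ as a sum of $(9r+10)+2r(r-1)+8r$ squares of elements of $M$.
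\end{proof}

\section{Consequences}\label{se:consequences}

\begin{proof}[Proof of Corollary \ref{co:main}]
Suppose that $\P(\O_K)\le n$, and take $F$ from Theorem \ref{th:main}.

(1) We have $[L:F]\le2nr$, so $\P(\O_L)\le N(C(n),2nr)$ by Theorem \ref{th:upper}. The same bound holds for $g_{\O_K}(r)$: apply Theorem \ref{th:tensor} to the $F$-vector space $V=K^r$, and map $V\otimes_FV$ to $V\otimes_KV$.

(2) Here either $F=\Q$ and $[K:\Q]\le2n$, or $F=K$ and $\rd(K)\le C(n)$. Conversely, a bound on the degree or on the root discriminant bounds $\P(\O_K)$ by Theorem \ref{th:upper}.

(3) The normal closure $\tilde F\subset K$ of $F$ is generated by at most $2n$ conjugates of $F$, since $[K:F]\le2n$. The root discriminant of a compositum is at most the product of the root discriminants, so $\rd(\tilde F)\le C(n)^{2n}$. Leshin \cite{Le} proved that only finitely many solvable Galois extensions of $\Q$ have bounded derived length and bounded root discriminant. Hence $[K:\Q]\le2n[\tilde F:\Q]$ is bounded.
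\end{proof}

Two quantitative questions remain. We do not know how fast $C(n)$ must grow, and we do not claim that the index $2n$ in Theorem \ref{th:main} is optimal.

\end{document}
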